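\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vone}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Infinitely divisible approximations for sums of random processes and their exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolmogorov's problem asks how well a sum of $n$ iid terms can be approximated by an infinitely divisible law when nothing is assumed about the terms. On the line the answer is Arak's rate $n^{-2/3}$. We solve the problem for the finite-dimensional distributions of random processes, and the answer is $n^{-1/3}$. For every process on an arbitrary index set, we construct a single shifted compound Poisson process whose $k$-dimensional marginals are all within $Ck^3n^{-1/3}$ of those of the sum, uniformly over hyperrectangles. The shift is the pointwise trimmed mean. Conversely, no infinitely divisible process approximates all bivariate marginals of the uniform empirical measure, indexed by intervals, to within $cn^{-1/3}$.

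The lower bound uses at most $2n$ coordinates. Hence the exponent in Presman's multivariate bound cannot be improved unless the constant grows like a power of the dimension.
\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\dots$ be independent and identically distributed (iid) real-valued random processes on an index set $T$, with law $F$, and let
\[
S_n(t)=\sum_{i=1}^nX_i(t),\qquad t\in T.
\]
Call a process $Z$ \emph{infinitely divisible} (ID) if all its finite-dimensional distributions are infinitely divisible. For $k\ge1$, we measure the distance from $S_n$ to $Z$ by
\begin{equation}\label{eq:rho}
\rho_k(S_n,Z)=\sup_{t_1,\dots,t_k\in T}\ \sup_{A}\big|\Prob\{(S_n(t_j))_{j\le k}\in A\}-\Prob\{(Z(t_j))_{j\le k}\in A\}\big|,
\end{equation}
where $A$ runs over the hyperrectangles of $\R^k$, that is, over products of arbitrary intervals. Our object of study is the minimax error
\begin{equation}\label{eq:psi}
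\psi_k(n,T)=\sup_F\ \inf_{Z\ \mathrm{ID}}\ \rho_k(S_n,Z).
\end{equation}
When $T$ is one point, the decay of (\ref{eq:psi}) is Kolmogorov's first uniform limit theorem \cite{K56}. When $|T|=k$, it is the multivariate version of that theorem. Three examples in which $T$ is much larger than $k$ are the following.

\begin{exmp}\label{ex:emp}
Let $T$ be the family of subintervals of $[0,1)$ and $X(t)=\vone\{\xi\in t\}$, where $\xi$ is uniform on $[0,1)$. Then $S_n(t)$ is the number of sample points in $t$.
\end{exmp}

\begin{exmp}
Let $T=\{1,\dots,d\}$. Then $S_n$ is a sum of iid vectors, and $\rho_k$ compares the probabilities of all hyperrectangles that constrain at most $k$ coordinates. There is no restriction on $d$.
\end{exmp}

\begin{exmp}
Let $T=[0,1]$ and let $X$ be a random continuous function. Then $S_n$ is a sum of iid elements of the Banach space $C[0,1]$.
\end{exmp}

We address two questions: \emph{does Kolmogorov's theorem hold uniformly in the index set, and if so, at what rate?} The finite-dimensional theory gives an approximating law for each choice of $t_1,\dots,t_k$ separately. These laws need not be the marginals of one process, so that theory does not even give $\psi_2(n,T)\to0$ for infinite $T$.

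Our first contribution is an approximation that serves all marginals at once. We center each $X(t)$ at its trimmed mean and replace $n$ by a Poisson number of terms. The error is at most $Ck^3n^{-1/3}$ (Section \ref{sec:upper}). The proof rests on an inequality showing that the trimmed mean is nearly linear on every \emph{pair} of coordinates. Pairs suffice, because a second derivative of the probability of a hyperrectangle involves at most two of its constraints.

Our second contribution is a matching lower bound against \emph{all} ID processes, already for $k=2$ and for Example \ref{ex:emp} (Section \ref{sec:lower}). We show that bivariate marginals determine the inner products of certain functions in $L^2$ of the L\'evy measure. These inner products force the jumps to be nonnegative and additive on average, which is incompatible with a fixed total count.

Together the two results give, whenever $|T|\ge2n$,
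\[
\psi_k(n,T)\asymp n^{-1/3}\qquad\text{for every fixed }k\ge2.
\]
Section \ref{sec:apps} draws the consequences for the classical problem in $\R^d$ and for $C[0,1]$.

\medskip
\emph{Relation to the existing literature.} On the line, Kolmogorov \cite{K56} proved the rate $n^{-1/5}$. Later work of Prokhorov \cite{P60}, Kolmogorov and Le Cam \cite{LC65} led to $n^{-1/3}$, and Ibragimov and Presman \cite{IP73} showed that this order is optimal for shifted accompanying laws. Arak \cite{A81} used other approximating laws and settled the problem: there are absolute constants with
\begin{equation}\label{eq:arak}
cn^{-2/3}\le\psi_1(n,\{1\})\le Cn^{-2/3}.
\end{equation}
See \cite{AZ88,CN22} for the history. In $\R^d$, Presman \cite{Pr73} proved that a suitably shifted accompanying law has error at most $c(d)n^{-1/3}$, with an unspecified $c(d)$. Banach-valued summands were studied by Bak\v{s}tys and Paulauskas \cite{BP87}.

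Closest to our upper bound is the work of G\"otze and Zaitsev \cite{GZ18,GZ21}, who obtained bounds on polyhedra that do not depend on the ambient dimension, including in infinite dimensions. For \emph{symmetric} $F$, where no shift is needed, their bound is $c(k)n^{-1/2}$. The difficulty for general $F$ is to choose the shift. To our knowledge, no lower bound of larger order than (\ref{eq:arak}) has been published for the approximation of hyperrectangle probabilities by arbitrary ID laws.

We borrow several devices. Splitting a law into a bounded centered part and a rare part goes back to Kolmogorov and Le Cam. Lemma \ref{lem:esseen} is Esseen's concentration argument \cite{E68} with phases added. Separating derivatives of polyhedral probabilities into contributions of facets and of their intersections is familiar from high-dimensional Gaussian approximation; see \cite{FKLZ}.

\medskip
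\emph{Notations and definitions.} The letters $c,C$ denote positive absolute constants that may change between occurrences. Products and powers of measures are convolutions, and $e(\lambda V)=e^{-\lambda}\sum_{m\ge0}\lambda^mV^m/m!$. We write $\widehat G$ for the characteristic function of $G$, and $\rho(G,G')$ for the supremum of $|G(A)-G'(A)|$ over hyperrectangles. The total variation norm of a signed measure, and the $L^1$ norm of a function, are both written $\|\cdot\|$. The directional derivative along $v$ is $\partial_v$. For a real random variable $\xi$ with quantile function $Q_\xi$, and $0<p\le1/4$, the \emph{trimmed mean} is
\[
\tau_p(\xi)=\frac1{1-2p}\int_p^{1-p}Q_\xi(u)\,du .
\]
It is always finite, and $\tau_p(\beta\xi+x)=\beta\tau_p(\xi)+x$ for all real $\beta,x$.

\section{Approximation by accompanying processes}\label{sec:upper}

Let $N$ be Poisson with mean $n$ and independent of $X_1,X_2,\dots$. Put
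\begin{equation}\label{eq:Z}
p=\tfrac14n^{-1/3},\qquad a(t)=\tau_p(X(t)),\qquad Z_n(t)=na(t)+\sum_{i=1}^N\{X_i(t)-a(t)\}.
\end{equation}
The process $Z_n$ is a shifted compound Poisson process, so it is ID. It does not depend on $k$.

\begin{thm}[\textbf{Main result I}: simultaneous approximation of all marginals]\label{thm:upper}
For every index set $T$, every law $F$, and all $n,k\ge1$,
\[
\rho_k(S_n,Z_n)\le Ck^3n^{-1/3}.
\]
\end{thm}

\begin{rmk}[Comparison with Presman's theorem]
For $|T|=k$, Theorem \ref{thm:upper} is Presman's bound with an explicit polynomial constant. The main new feature is that $a(t)$ depends only on the law of $X(t)$. This is what makes the approximations for different $t_1,\dots,t_k$ compatible.
\end{rmk}

\section{Lower bound for infinitely divisible processes}\label{sec:lower}

Let $b=\lfloor n^{1/3}\rfloor$. Denote by $T_n$ the set of intervals $[(i-1)b^{-g},ib^{-g})$ with $g\in\{1,2,3\}$ and $1\le i\le b^g$. For $b\ge2$ we have $|T_n|=b+b^2+b^3\le2n$.

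\begin{thm}[\textbf{Main result II}: lower bound for the empirical measure]\label{thm:lower}
There are absolute constants $c>0$ and $n_0$ with the following property. If $n\ge n_0$ and $S_n$ is the process of Example \ref{ex:emp} restricted to $T_n$, then every ID process $Z$ on $T_n$ satisfies
\[
\rho_2(S_n,Z)\ge cn^{-1/3}.
\]
\end{thm}

\begin{cor}[The exact rate]\label{cor:rate}
Let $n\ge1$ and let $T$ be a finite or infinite set with $|T|\ge2n$. Then
\[
cn^{-2/3}\le\psi_1(n,T)\le Cn^{-2/3},\qquad cn^{-1/3}\le\psi_k(n,T)\le Ck^3n^{-1/3}\quad(k\ge2).
\]
\end{cor}

\begin{rmk}[Comments on optimality]
On the line, accompanying laws lose a factor $n^{1/3}$ against the best ID laws in the worst case \cite{IP73,A81}. For processes they are rate-optimal as soon as pairs of coordinates are considered. The slower rate is caused by asymmetry, since symmetric laws admit the rate $n^{-1/2}$ \cite{GZ18,GZ21}.

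We do not claim that the factor $k^3$ is optimal. The theorems also do not determine the rate when $|T|$ stays fixed, or when $k$ grows like a power of $n$.
\end{rmk}

\section{Applications}\label{sec:apps}

\subsection{The dimension in Kolmogorov's problem}

Write $\psi(n,d)=\psi_d(n,\{1,\dots,d\})$ for the minimax error over all hyperrectangles in $\R^d$.

\begin{cor}\label{cor:dim}
If $d\ge2n$, then $\psi(n,d)\ge cn^{-1/3}$. Consequently, if $d\ge2$, $\alpha\ge1/3$ and $\psi(n,d)\le C(d)n^{-\alpha}$ for all $n$, then $C(d)\ge c\lfloor d/2\rfloor^{\alpha-1/3}$.
\end{cor}

Thus any multivariate form of Arak's theorem needs a constant of order at least $d^{1/3}$. A logarithmic dependence on $d$, as in the high-dimensional central limit theorem over hyperrectangles, is impossible for every exponent larger than Presman's.

\subsection{Sums of random continuous functions}

\begin{cor}\label{cor:cont}
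Let $T=[0,1]$, and restrict both $X$ and $Z$ in (\ref{eq:psi}) to have continuous paths. For every $k\ge2$, the resulting minimax error lies between $cn^{-1/3}$ and $Ck^3n^{-1/3}$.
\end{cor}

\section{Proof of the main results}

Section \ref{sec:trim} contains the inequality for trimmed means. The upper bound is proved in Section \ref{sec:pfupper}, the lower bound in Section \ref{sec:pflower}, and the applications in Section \ref{sec:pfapps}.

\subsection{A pairwise inequality for trimmed means}\label{sec:trim}

The quantile coupling is optimal for convex costs, so
\[
\int_0^1|Q_\xi-Q_{\xi'}|^s\,du\le\E|\xi-\xi'|^s,\qquad s=1,2.
\]
If $\eta$ is bounded, then also $\int_0^1(Q_{\xi+\eta}-Q_\xi)\,du=\E\eta$. No integrability of $\xi$ is needed: clip the variables to $[-L,L]$ and let $L\to\infty$. Since $1-2p\ge1/2$, we obtain
\begin{align}
|\tau_p(\xi)-\tau_p(\xi')|&\le2\,\E|\xi-\xi'|,\label{eq:L1}\\
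|\tau_p(\xi+\eta)-\tau_p(\xi)|&\le2\sqrt{2p\,\E\eta^2}\qquad\text{if $\eta$ is bounded and }\E\eta=0.\label{eq:L2}
\end{align}
For (\ref{eq:L2}), note that the integral of $Q_{\xi+\eta}-Q_\xi$ over $[p,1-p]$ is minus its integral over the complementary set, which has measure $2p$, and apply the Cauchy--Schwarz inequality.

\begin{prop}\label{prop:trim}
Let $X=(X(1),\dots,X(k))$ have continuous marginal distributions, with quantile functions $Q_j$ and $\tau_p(X(j))=0$ for all $j$. Let $B$ be an event on which $X$ is bounded, with $0<\theta:=\Prob(B^c)\le p/4$. Put $\mu=\E[X\mid B]$, and let $U$ and $V$ be the laws of $X-\mu$ given $B$ and $B^c$, respectively. Write
\[
\sigma_j^2=\int x_j^2\,dU,\qquad r_j=Q_j(1-p/2)-Q_j(p/2).
\]
Then, for all $j,l$ and every function $w(x)=x_l-\beta x_j$ with $\beta\in\R$,
\begin{align}
|\mu_l|&\le5\sqrt p\,\sigma_l,\label{eq:single}\\
|w(\mu)|&\le4\sqrt p\,\Big\{\int w^2\,dU+\theta\int\min(w^2,r_l^2)\,dV\Big\}^{1/2}.\label{eq:pair}
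\end{align}
\end{prop}

\begin{proof}
Let $\xi=\beta X(j)+w(\mu)$ and $\eta=w(X-\mu)\vone_B$. Then $\tau_p(\xi)=w(\mu)$, the variable $\eta$ is bounded and centered, and
\[
X(l)-(\xi+\eta)=w(X-\mu)\vone_{B^c}.
\]
The distribution functions of $X(l)$ and $\xi+\eta$ therefore differ by at most $p/4$. So on $[p,1-p]$ both quantile functions take values in $[Q_l(p/2),Q_l(1-p/2)]$, and clipping both variables to this interval leaves their trimmed means unchanged. Apply (\ref{eq:L1}) to the clipped variables, and then (\ref{eq:L2}). As $\tau_p(X(l))=0$, we get
\begin{equation}\label{eq:basic}
|w(\mu)|\le2\sqrt{2p}\,\Big(\int w^2\,dU\Big)^{1/2}+2\theta\int\min(|w|,r_l)\,dV.
\end{equation}
The Cauchy--Schwarz inequality and $\theta\le p/4$ give (\ref{eq:pair}).

Each of the events $\{X(l)\le Q_l(p/2)\}$ and $\{X(l)\ge Q_l(1-p/2)\}$ has conditional probability at least $p/4$ given $B$. On one of them $|X(l)-\mu_l|\ge r_l/2$. Hence $\sigma_l^2\ge pr_l^2/16$, and (\ref{eq:basic}) with $\beta=0$ gives $|\mu_l|\le(2\sqrt2+2)\sqrt p\,\sigma_l$.
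\end{proof}

\subsection{Proof of results in Section \ref{sec:upper}}\label{sec:pfupper}

We use three classical facts.
\begin{enumerate}
\item[(F.1)] (Kolmogorov--Rogozin; see \cite{E68}.) Suppose that a real random variable falls in each closed interval of length $\lambda$ with probability at most $1-q$. Then a sum of $m$ independent copies falls in each such interval with probability at most $C/\sqrt{mq}$.
\item[(F.2)] (Bernstein; see \cite[Chapter 3]{N75}.) If $f\in L^1(\R^k)$ has compactly supported Fourier transform and $|v\cdot\omega|\le\lambda$ on this support, then $\|\partial_vf\|\le\lambda\|f\|$.
\item[(F.3)] (See \cite{BH84}.) The binomial law with parameters $n,\theta$ and the Poisson law with mean $n\theta$ differ by at most $\theta$ on every set.
\end{enumerate}

\paragraph{Reductions.}
The shift in (\ref{eq:Z}) is defined pointwise, so it suffices to treat $T=\{1,\dots,k\}$. We may assume $k\ge2$ and $n\ge2$.

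We may also assume that $X$ has an everywhere positive density. Indeed, add $\varepsilon$ times an independent standard Gaussian vector to $X$ and let $\varepsilon\to0$. The trimmed means converge by (\ref{eq:L1}), so the laws of $S_n$ and $Z_n$ converge weakly. The distance $\rho$ is lower semicontinuous under weak convergence, because it can be computed on hyperrectangles whose boundaries are null for both limit laws.

Let $q=p/(8k)$. After translating and rescaling the coordinates, we may assume
\[
a=0,\qquad Q_j(1-q)-Q_j(q)=1\quad(j\le k).
\]
In particular $Z_n=S_N$. Define
\[
B=\{Q_j(q)\le X(j)\le Q_j(1-q)\text{ for all }j\le k\}.
\]
Then $0<\theta\le2kq=p/4$, and we adopt the notation of Proposition \ref{prop:trim}. We have $r_j\le1$. The law $U$ is centered and supported in $[-1,1]^k$, and its covariance matrix $\Sigma$ is positive definite. Put $|v|_*=(v^\top\Sigma^{-1}v)^{1/2}$.

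Fix a Schwartz probability density $K$ on $\R$ whose Fourier transform is supported in $[-1,1]$. Let $R=k^{3/2}$, and let $H$ be the law with density $h(z)=\prod_jR^{-1}K(z_j/R)$. Thus $\widehat H$ is supported in $[-1/R,1/R]^k$.

\begin{lem}[Smoothness of the bounded part]\label{lem:smooth}
Let $f_m$ be the density of $U^mH$. For all $m\ge0$ and $v\in\R^k$,
\begin{align}
\|\partial_vf_m\|&\le2|v|_*/\sqrt{m+1},\label{eq:grad}\\
\|U^mH^2-U^nH^2\|&\le8k|m-n|/n.\label{eq:count}
\end{align}
\end{lem}

\begin{proof}
Let $L=\sup_{|v|_*=1}\|\partial_vf_m\|$, which is finite. Take $v=\Sigma u$ with $u^\top\Sigma u=1$, so that $|v|_*=1$. Let $Y_0,\dots,Y_m$ be iid with law $U$. By exchangeability,
\[
g(z):=\E\big[(u\cdot Y_0)f_m(z-Y_0)\big]=\E\Big[\Big(\frac1{m+1}\sum_{i=0}^mu\cdot Y_i\Big)h\Big(z-\sum_{i=0}^mY_i\Big)\Big].
\]
Therefore $\|g\|\le(m+1)^{-1/2}$. On the other hand, Taylor's formula and (F.2) give
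\[
\|g+\partial_vf_m\|\le\frac12\E\big[|u\cdot Y_0|\,\|\partial_{Y_0}^2f_m\|\big]\le\frac{kL}{2R}\E\big[|u\cdot Y_0|\,|Y_0|_*\big]\le\frac L2,
\]
where we used $\E|Y_0|_*^2=k$. So $L\le(m+1)^{-1/2}+L/2$, which is (\ref{eq:grad}).

For $m\ge1$, the density of $U^mH^2$ is $f=f_{\lfloor m/2\rfloor}*f_{\lceil m/2\rceil}$. Differentiating each factor once gives $\|\partial_v^2f\|\le8|v|_*^2/m$. Since $U$ is centered,
\[
\|U^{m+1}H^2-U^mH^2\|\le\tfrac12\E\|\partial_{Y_0}^2f\|\le4k/m.
\]
Summation proves (\ref{eq:count}) for $m\ge n/2$. For $m<n/2$ its right side exceeds $2$.
\end{proof}

\begin{lem}\label{lem:esseen}
Let $\nu$ be a finite measure, let $\alpha,w$ be real measurable functions, and suppose that $\lambda=\int\min(w^2,1)\,d\nu>0$. Then
\[
\int_{-1}^1\exp\Big\{-\int\big(1-\cos(\alpha+tw)\big)\,d\nu\Big\}\,dt\le\frac C{\sqrt\lambda}.
\]
\end{lem}

\begin{proof}
Discard the set $\{w=0\}$ and apply Jensen's inequality with the probability measure $\min(w^2,1)\nu/\lambda$. It then suffices to bound
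\[
\int_{-1}^1e^{-\gamma(1-\cos(\alpha+tw))}\,dt,\qquad\gamma=\lambda/\min(w^2,1),
\]
for fixed numbers $\alpha$ and $w\ne0$. The argument $\alpha+tw$ covers at most $|w|+1$ periods of the cosine. Each period contributes at most $C/(|w|\sqrt\gamma)$. The total is at most $C(|w|+1)\min(|w|,1)/(|w|\sqrt\lambda)\le2C/\sqrt\lambda$.
\end{proof}

For $j\ne l$, define the regression residual $w_{jl}(x)=x_l-(\Sigma_{jl}/\sigma_j^2)x_j$ and put
\[
D_{jl}^2=\int w_{jl}^2\,dU+\theta\int\min(w_{jl}^2,1)\,dV>0.
\]

\begin{lem}[Densities of one and two coordinates]\label{lem:dens}
Let $m\ge n/2$.
\begin{enumerate}
\item[(i)] The $j$th marginal density of $U^mH$ is at most $C/(\sigma_j\sqrt n)$.
\item[(ii)] For $j\ne l$, the $(j,l)$ marginal density of $e(n\theta V)U^mH$ is at most $C/(n\sigma_jD_{jl})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y,Y'$ be independent with law $U$, and let $\sum_j|\omega_j|\le1$. Then $|\omega\cdot(Y-Y')|\le2$, and $1-\cos x\ge x^2/3$ on $[-2,2]$. Hence $|\widehat U(\omega)|^2\le1-\frac23\omega^\top\Sigma\omega$, so that
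\begin{equation}\label{eq:chf}
|\widehat U(\omega)|^m\le\exp(-n\,\omega^\top\Sigma\omega/6).
\end{equation}
As $R\ge2$, this applies to every $\omega$ in the support of $\widehat H$ with at most two nonzero coordinates. Fourier inversion gives (i).

For (ii), write $w=w_{jl}$ and change variables by $\omega_jx_j+\omega_lx_l=sx_j+tw(x)$. The Jacobian is one, and $t=\omega_l$. Since $x_j$ and $w$ are uncorrelated under $U$, the modulus of the bivariate characteristic function is at most
\[
\vone\{|t|\le1\}\exp\Big\{-\frac n6s^2\sigma_j^2-\frac n6t^2\int w^2\,dU-n\theta\int\big(1-\cos(sx_j+tw)\big)\,dV\Big\}.
\]
Integrate first in $t$. If $\int w^2\,dU\ge D_{jl}^2/2$, use the second term of the exponent. Otherwise use the third term and Lemma \ref{lem:esseen}. Either way the result is at most $Ce^{-ns^2\sigma_j^2/6}/(\sqrt nD_{jl})$. Integration in $s$ completes the proof.
\end{proof}

Let $W$ have the law $G=e(n\theta V)U^nH^2$. The next proposition is where the choice of centering is used.

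\begin{prop}\label{prop:second}
For a hyperrectangle $A$, let $\Phi(z)=\Prob(W+z\in A)$. Then
\[
\sup_z|\partial_\mu^2\Phi(z)|\le Ck^2p/n.
\]
\end{prop}

\begin{proof}
Write $W=W_1+W_2$, with independent terms of laws $U^{\lfloor n/2\rfloor}H$ and $e(n\theta V)U^{\lceil n/2\rceil}H$. Put $\Phi_2(z)=\Prob(W_2+z\in A)$. Then $\Phi(z)=\E\Phi_2(z+W_1)$.

The derivative $\partial_j\Phi_2$ is a signed sum of integrals of the density of $W_2$ over at most two facets of $A-z$. For $j\ne l$, the derivative $\partial_l\partial_j\Phi_2$ is a signed sum of integrals over at most four faces of codimension two. Each such integral is bounded by the corresponding marginal density. Lemma \ref{lem:dens}, together with (\ref{eq:grad}) applied to $W_1$, therefore gives
\begin{equation}\label{eq:der}
|\partial_v\partial_j\Phi|\le\frac{C|v|_*}{n\sigma_j},\qquad|\partial_l\partial_j\Phi|\le\frac C{n\sigma_jD_{jl}}\quad(j\ne l).
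\end{equation}

Let $v_j$ be the $j$th column of $\Sigma$ multiplied by $\mu_j/\sigma_j^2$. Then $|v_j|_*=|\mu_j|/\sigma_j$. The vector $\mu-v_j$ has $j$th coordinate zero, and its $l$th coordinate is $w_{jl}(\mu)$ for $l\ne j$. Consequently,
\[
\partial_\mu^2\Phi=\sum_j\mu_j\,\partial_{v_j}\partial_j\Phi+\sum_{j\ne l}\mu_j\,w_{jl}(\mu)\,\partial_l\partial_j\Phi .
\]
Proposition \ref{prop:trim} gives $|\mu_j|\le5\sqrt p\,\sigma_j$ and $|w_{jl}(\mu)|\le4\sqrt p\,D_{jl}$. By (\ref{eq:der}), each of the $k^2$ terms is at most $Cp/n$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\zeta$ have law $H^2$ and be independent of everything else. We compare both $S_n+\zeta-n\mu$ and $S_N+\zeta-n\mu$ with $W$, and then remove $\zeta$.

\textbf{Step 1: the sum.} Let $M_0$ be binomial with parameters $n,\theta$. The law of $S_n+\zeta-n\mu$ is
\[
\sum_m\Prob(M_0=m)\,V^mU^{n-m}H^2.
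\]
By (\ref{eq:count}), replacing $U^{n-m}$ with $U^n$ changes any probability by at most $8k\theta$. By (F.3), replacing $M_0$ with a Poisson variable of the same mean costs at most $\theta$. The resulting law is $G$, so the total cost is at most $Ckp$.

\textbf{Step 2: the accompanying law.} Let $M$ and $M'$ be independent Poisson variables with means $n\theta$ and $n(1-\theta)$. By Poisson thinning, the law of $S_N+\zeta-n\mu$ is
\[
\sum_{m,m'}\Prob(M=m)\Prob(M'=m')\,V^mU^{m'}H^2\,\delta_{(m+m'-n)\mu},
\]
where $\delta_x$ is the point mass at $x$. By (\ref{eq:count}), replacing $U^{m'}$ with $U^n$ costs at most $8k\,\E|M'-n|/n\le8k(\theta+n^{-1/2})$.

Next write $m+m'-n=(m-n\theta)+(m'-\E M')$ and delete the shift $(m-n\theta)\mu$. Each term of the mixture now has $U^nH$ as a factor. By Lemma \ref{lem:dens}(i) and (\ref{eq:single}), the deletion changes the probability of a hyperrectangle by at most
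\[
C\,\E|M-n\theta|\sum_j\frac{|\mu_j|}{\sigma_j\sqrt n}\le Ck\sqrt{\theta p}\le Ckp.
\]
What remains is the law of $W+(M'-\E M')\mu$, with $M'$ independent of $W$. The multiplier is centered and has variance at most $n$. By Taylor's formula and Proposition \ref{prop:second}, this law is within $Ck^2p$ of $G$ in the distance $\rho$.

Steps 1 and 2 show that the laws of $S_n+\zeta$ and $S_N+\zeta$ are within $Ck^2n^{-1/3}$ of each other.

\textbf{Step 3: removing the smoothing.} An interval of length $1/2$ misses one of the half-lines $(-\infty,Q_j(q)]$ and $[Q_j(1-q),\infty)$. So it contains $X(j)$ with probability at most $1-q$. Let $Y$ be either $S_n$ or $S_N$. By (F.1) and $\Prob(N<n/2)\le4/n$, the coordinate $Y(j)$ lies in any such interval with probability at most $C/\sqrt{nq}$.

If exactly one of $Y$ and $Y+\zeta$ lies in a hyperrectangle $A$, then some $Y(j)$ is within $|\zeta_j|$ of an endpoint of the $j$th side of $A$. This has probability at most
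\[
\sum_{j\le k}\frac{C\,\E(1+|\zeta_j|)}{\sqrt{nq}}\le\frac{CkR}{\sqrt{nq}}\le\frac{Ck^3}{\sqrt{np}}\le Ck^3n^{-1/3}.
\]
The theorem follows.
\end{proof}

\subsection{Proof of results in Section \ref{sec:lower}}\label{sec:pflower}

Let $c_0\in(0,1/60]$ be an absolute constant, to be chosen at the end. No constant $c,C$ below depends on $c_0$, but the threshold $n_0$ may. Suppose, for a contradiction, that $n\ge n_0$ and that an ID vector $Z$ in $\R^{T_n}$ satisfies
\begin{equation}\label{eq:hyp}
\rho_2(S_n,Z)\le\delta:=c_0/b.
\end{equation}
We take $n_0$ so large that $b^{-2}\le\delta$. Let $\nu$ be the L\'evy measure of $Z$. For $t\in T_n$, let $p_t$ be the length of $t$ and, in this subsection, put $\sigma_t^2=np_t$. Since $b^3\le n<8b^3$, we have $1\le\sigma_t\le3b$.

\begin{lem}[Number of jumps]\label{lem:finite}
The vector $Z$ has no Gaussian component, and $\nu\{y:y_t\ne0\}\le200\sigma_t^2$ for every $t\in T_n$.
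\end{lem}

\begin{proof}
By Chebyshev's inequality, $S_n(t)$ puts mass at least $3/4$ on at most $5\sigma_t$ integers. So it has an atom of mass at least $3/(20\sigma_t)$. As $\delta\le1/(20\sigma_t)$, the variable $Z(t)$ has an atom of mass at least $1/(10\sigma_t)$. This excludes a Gaussian component.

Take any finite $\lambda$ with $0<\lambda\le\nu\{y_t>0\}$. Then $Z(t)$ has an independent summand that is a sum of a Poisson$(\lambda)$ number of strictly positive jumps. The partial sums of these jumps visit a given point at most once. Hence every atom of that summand, and so every atom of $Z(t)$, has mass at most $\max_me^{-\lambda}\lambda^m/m!\le\lambda^{-1/2}$. Thus $\nu\{y_t>0\}\le100\sigma_t^2$. Negative jumps are treated in the same way.
\end{proof}

In particular $\nu$ is finite. Fix a smooth even probability density $\chi$ supported in $[-1/2,1/2]$, and put $\varphi(x)=x\widehat\chi(x)^2$. This is a bounded odd function, it is nonnegative on $[0,\infty)$, and $\varphi(x)\ge x/2$ on $[0,1]$. Moreover,
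\[
\varphi(x)=\int e^{isx}\gamma(s)\,ds,\qquad\int\gamma(s)\,ds=0,
\]
for a smooth function $\gamma$ supported in $[-1,1]$. Define functions of the jump $y\in\R^{T_n}$ by
\[
f_t(y)=\frac{\varphi(y_t/\sigma_t)}{\varphi(1/\sigma_t)},\qquad t\in T_n.
\]

\begin{lem}[Inner products]\label{lem:inner}
For all $t,u\in T_n$, including $t=u$,
\begin{equation}\label{eq:inner}
\Big|\int f_tf_u\,d\nu-n\Cov(X(t),X(u))\Big|\le C\delta\,\sigma_t\sigma_u.
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be the law of
\[
\big((S_n(t)-np_t)/\sigma_t,\ (S_n(u)-np_u)/\sigma_u\big),
\]
and let $P'$ be the law obtained by writing $Z$ in place of $S_n$. Then $\rho(P,P')\le\delta$. On $[-1,1]^2$, let $\Lambda$ and $\Lambda'$ be the continuous logarithms of $\widehat P$ and $\widehat{P'}$ that vanish at the origin. Put $\Gamma(s,s')=\gamma(s)\gamma(s')$. Integration against $\Gamma$ annihilates every function of $s$ alone or of $s'$ alone. The L\'evy--Khintchine formula thus gives
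\begin{equation}\label{eq:LK}
\int\Gamma\Lambda'=\varphi(1/\sigma_t)\varphi(1/\sigma_u)\int f_tf_u\,d\nu.
\end{equation}

\textbf{Step 1: computing $\int\Gamma\Lambda$.} Put $\alpha=e^{is/\sigma_t}-1$, $\alpha'=e^{is'/\sigma_u}-1$ and $r=\E X(t)X(u)$. Note that $r\le\sigma_t\sigma_u/n$. Then
\[
\Lambda=n\log(1+z)-is\sigma_t-is'\sigma_u,\qquad z=p_t\alpha+p_u\alpha'+r\alpha\alpha'.
\]
For complex $s,s'$ of modulus at most $2$,
\[
|p_t\alpha|+|p_u\alpha'|\le Cb^{-2},\qquad n|r\alpha\alpha'|\le C,\qquad|np_t\alpha-is\sigma_t|+|np_u\alpha'-is'\sigma_u|\le C.
\]
Hence $|z|\le Cb^{-2}$ and $n|z|^2\le C$, so $\Lambda$ is analytic and bounded by $C$ on this polydisc. By Cauchy's estimates, the moments of $P$ and the derivatives of $1/\widehat P=e^{-\Lambda}$ on $[-1,1]^2$ are bounded by constants depending only on their order.

Expanding the logarithm to second order yields
\[
\Lambda=n(r-p_tp_u)\alpha\alpha'+(\text{terms depending on one of }s,s'\text{ only})+O(b^{-2}).
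\]
Since $\int\gamma\alpha\,ds=\varphi(1/\sigma_t)$ and $b^{-2}\le\delta$, it follows that
\begin{equation}\label{eq:target}
\int\Gamma\Lambda=\varphi(1/\sigma_t)\varphi(1/\sigma_u)\,n\Cov(X(t),X(u))+O(\delta).
\end{equation}

\textbf{Step 2: comparing $\Lambda$ and $\Lambda'$.} For $|s|\le1$ and $L\ge1$, the function $e^{isx}\vone\{|x|\le L\}$ is a mixture of indicators of intervals, with complex weights of total mass at most $1+2L$. Outside $[-L,L]^2$, the law $P$ has mass at most $CL^{-6}$, and $P'$ has at most $\delta$ more. Taking $L=\delta^{-1/8}$, we find that on $[-1,1]^2$
\[
|\widehat{P'}-\widehat P|\le C(\delta L^2+L^{-6})\le C\delta^{3/4}.
\]
For $n_0$ large, it follows that $\Lambda'-\Lambda=(\widehat{P'}-\widehat P)/\widehat P+O(\delta^{3/2})$. Therefore
\[
\int\Gamma(\Lambda'-\Lambda)=\int\Psi\,d(P'-P)+O(\delta^{3/2}),\qquad\Psi(x)=\iint e^{i(sx_1+s'x_2)}\frac{\Gamma(s,s')}{\widehat P(s,s')}\,ds\,ds'.
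\]
The function $\Gamma/\widehat P$ is smooth, is supported in $[-1,1]^2$, and has uniformly bounded derivatives of each order. So $\Psi$ is a Schwartz function with $\|\partial_1\partial_2\Psi\|\le C$. Writing $\Psi(x)=\int_{y\ge x}\partial_1\partial_2\Psi(y)\,dy$, we get
\[
\Big|\int\Psi\,d(P'-P)\Big|\le C\rho(P,P')\le C\delta.
\]
Combine this with (\ref{eq:LK}), (\ref{eq:target}) and $\varphi(1/\sigma_t)\ge1/(2\sigma_t)$ to obtain (\ref{eq:inner}).
\end{proof}

Call the $b^3$ intervals of length $b^{-3}$ the \emph{leaves}.

\begin{lem}[Positivity at the leaves]\label{lem:leaf}
For every leaf $t$ we have $\int f_t\,d\nu\ge c$.
\end{lem}

\begin{proof}
Here $1\le\sigma_t^2<8$. So $|f_t|\le C$, and (\ref{eq:inner}) gives $\int f_t^2\,d\nu\ge1/2$ when $n_0$ is large. It follows that $\int|f_t|\,d\nu\ge c$. Since $f_t\ge0$ on $\{y_t\ge0\}$, it remains to prove that $\nu\{y_t<0\}\le C\delta$.

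We have $\Prob(S_n(t)=0)=(1-b^{-3})^n\ge\kappa:=e^{-16}$. Let $\lambda=\min(\nu\{y_t<0\},\kappa/4)$. Write $Z(t)=Z'+Z''$ with independent terms, where $Z''$ is a sum of a Poisson$(\lambda)$ number of strictly negative jumps. For $n_0$ large,
\[
\Prob(Z'=0)\ge\Prob(Z(t)=0)-\Prob(Z''\ne0)\ge\kappa-\delta-\lambda\ge\kappa/2.
\]
Because $S_n(t)\ge0$, this gives
\[
\delta\ge\Prob(Z(t)<0)\ge(1-e^{-\lambda})\kappa/2\ge\lambda\kappa/4.
\]
For $n_0$ large we conclude that $\lambda\le4\delta/\kappa<\kappa/4$. Hence $\nu\{y_t<0\}=\lambda\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Adjoin the root $o=[0,1)$, with $X(o)=1$, $\sigma_o^2=n$ and $f_o=0$. Then (\ref{eq:inner}) holds trivially when one of the indices is $o$.

Each interval $t$ of length $1$, $b^{-1}$ or $b^{-2}$ is the disjoint union of its $b$ children $u$, and $\sigma_u=\sigma_t/\sqrt b$. Define
\[
g_t=f_t-\sum_{u\text{ child of }t}f_u.
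\]
Since $X(t)=\sum_uX(u)$, the covariance terms cancel when we expand $\int g_t^2\,d\nu$ by (\ref{eq:inner}). Thus
\[
\int g_t^2\,d\nu\le C\delta\big(\sigma_t+\sqrt b\,\sigma_t\big)^2\le Cb\delta\sigma_t^2=Cc_0\sigma_t^2.
\]
By Lemma \ref{lem:finite}, $g_t$ vanishes outside a set of $\nu$-measure at most $400\sigma_t^2$. The Cauchy--Schwarz inequality now gives
\[
\Big|\int g_t\,d\nu\Big|\le C\sqrt{c_0}\,\sigma_t^2.
\]
Sum over all intervals $t$ that are not leaves. The numbers $\sigma_t^2$ add up to $3n$, and the functions $g_t$ telescope to minus the sum of $f_u$ over the leaves. By Lemma \ref{lem:leaf},
\[
\frac{cn}8\le cb^3\le\sum_{u\text{ leaf}}\int f_u\,d\nu\le C\sqrt{c_0}\,n.
\]
This is false once $c_0$ is small enough. So (\ref{eq:hyp}) fails, and $\rho_2(S_n,Z)>c_0/b\ge c_0n^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The quantity $\psi_k(n,T)$ is nondecreasing in $k$. It is also nondecreasing in $T$, because a process can be extended by zero and the restriction of an ID process is ID.

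For $k=1$, the lower bound follows from (\ref{eq:arak}). For the upper bound, give $Z$ independent coordinates, each chosen according to (\ref{eq:arak}).

For $k\ge2$, the upper bound is Theorem \ref{thm:upper}. The lower bound follows from Theorem \ref{thm:lower} when $n\ge n_0$, and from (\ref{eq:arak}) with a smaller constant when $n<n_0$.
\end{proof}

\subsection{Proof of results in Section \ref{sec:apps}}\label{sec:pfapps}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
For $d\ge2n$, Corollary \ref{cor:rate} gives $\psi(n,d)\ge\psi_2(n,\{1,\dots,d\})\ge cn^{-1/3}$. For the second assertion take $n=\lfloor d/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Suppose that $X$ has continuous paths and $t_m\to t$. Then $X(t_m)\to X(t)$ in law. The quantile functions converge almost everywhere, and by tightness they are uniformly bounded on $[p,1-p]$. So $a$ is continuous, $Z_n$ has continuous paths, and Theorem \ref{thm:upper} gives the upper bound.

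For the lower bound, take any random vector in $\R^{2n}$, assign its coordinates to $2n$ equally spaced points from $0$ to $1$, and interpolate linearly. An ID approximation to the resulting sum restricts to an ID approximation on these points. Now apply Corollary \ref{cor:rate}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A81} T. V. Arak. On the convergence rate in Kolmogorov's uniform limit theorem. I, II. \emph{Theory Probab. Appl.} 26 (1981).
\bibitem{AZ88} T. V. Arak and A. Yu. Zaitsev. Uniform limit theorems for sums of independent random variables. \emph{Proc. Steklov Inst. Math.} 174 (1988).
\bibitem{BP87} G. A. Bak\v{s}tys and V. I. Paulauskas. On the approximation of distributions of sums of independent Banach-space-valued random elements with infinitely divisible laws. \emph{Dokl. Akad. Nauk SSSR} 293 (1987), 1036--1038.
\bibitem{BH84} A. D. Barbour and P. Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 473--480.
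\bibitem{CN22} V. \v{C}ekanavi\v{c}ius and S. Y. Novak. Compound Poisson approximation. \emph{Probab. Surv.} 19 (2022), 271--350.
\bibitem{E68} C. G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.
\bibitem{FKLZ} X. Fang, Y. Koike, S.-H. Liu and Y.-K. Zhao. High-dimensional central limit theorems by Stein's method in the degenerate case. Preprint (2023).
\bibitem{GZ18} F. G\"otze and A. Yu. Zaitsev. Estimates for the closeness of convolutions of probability distributions on convex polyhedra. arXiv:1812.07473.
\bibitem{GZ21} F. G\"otze and A. Yu. Zaitsev. Convergence to infinite-dimensional compound Poisson distributions on convex polyhedra. \emph{J. Math. Sci.} 273 (2023), 732--737.
\bibitem{IP73} I. A. Ibragimov and E. L. Presman. On the rate of approach of the distributions of sums of independent random variables to accompanying distributions. \emph{Theory Probab. Appl.} 18 (1973), 713--727.
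\bibitem{K56} A. N. Kolmogorov. Two uniform limit theorems for sums of independent random variables. \emph{Theory Probab. Appl.} 1 (1956), 384--394.
\bibitem{LC65} L. Le Cam. On the distribution of sums of independent random variables. In \emph{Bernoulli 1713, Bayes 1763, Laplace 1813}, 179--202. Springer, 1965.
\bibitem{N75} S. M. Nikol'skii. \emph{Approximation of Functions of Several Variables and Imbedding Theorems}. Springer, 1975.
\bibitem{Pr73} E. L. Presman. On a multidimensional version of the Kolmogorov uniform limit theorem. \emph{Theory Probab. Appl.} 18 (1973), 378--384.
\bibitem{P60} Yu. V. Prokhorov. On a uniform limit theorem of A. N. Kolmogorov. \emph{Theory Probab. Appl.} 5 (1960), 98--106.
\end{thebibliography}

\end{document}
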